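\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\ini}{\mathfrak{a}}
\newcommand{\fin}{\mathfrak{b}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\supp}{supp}

\title{On the synthetic Penrose theorem: a proof without localization}
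\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Penrose's singularity theorem for synthetic null hypersurfaces \((H,G,\mm)\) and for continuous spacetimes, a result of Cavalletti, Manini and Mondino. The original proof disintegrates \(\mm\) along the null generators and localizes the \emph{synthetic null energy condition} \(\NC^e(N)\) to almost every generator. Here a thin layer of \(H\) is contracted towards one level set of the gauge \(G\), and the theorem follows from Jensen's inequality.

The argument needs no decomposition into rays, no disintegration, no uniqueness of transport plans and no \emph{null non-branching} assumption. Two properties of the converging set, used tacitly in the original proof, are made explicit and are shown by examples to be indispensable.
\end{abstract}

\maketitle
\tableofcontents

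\section{Introduction}

Penrose's singularity theorem~\cite{Penrose} derives null incompleteness from the Null Energy Condition (NEC), a non-compact Cauchy surface and a trapped surface. Cavalletti, Manini and Mondino~\cite{CMM} extended it to continuous Lorentzian metrics. They describe a null hypersurface by a closed achronal set \(H\), a gauge \(G\) acting as affine parameter, and a measure \(\mm\). The NEC becomes an entropy inequality, called \(\NC^e(N)\). Their theorem~\cite[Th.~8.5]{CMM} says that, if \(H=\partial I^+(S)\) issues from a future converging set \(S\), then \(G\) is essentially bounded, and \(H\) is compact when \(G\) is proper. The singularity theorem~\cite[Cor.~8.8]{CMM} follows.

Our purpose is to prove these two results directly from the definitions. We obtain:
\begin{itemize}
\item A \emph{volume comparison} for the causal past of a superlevel set of the gauge, which replaces localization (Proposition~\ref{P:comparison});
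\item The \emph{synthetic Penrose theorem}, with an explicit bound on \(G\) and with \emph{branching allowed} (Theorem~\ref{T:penrose});
\item The \emph{singularity theorem for continuous spacetimes}, again with branching allowed (Corollary~\ref{C:C0}).
\end{itemize}

\subsection{Motivations}
The proof of~\cite[Th.~8.5]{CMM} is a one-dimensional computation at the end of a long construction. Using non-branching, \(H\) is split into rays, a measurable quotient map is built, and \(\mm\) is disintegrated~\cite[Sec.~5]{CMM}. Uniqueness of dynamical plans then allows one to transfer the curvature bound to almost every ray~\cite[Th.~6.8]{CMM}, a step which also relies on~\cite[Sec.~8.2]{CMMsmooth}. This theory has its own interest. It is nevertheless natural to ask whether the singularity theorem depends on it, especially since non-branching is hard to verify for a metric that is only continuous.

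\subsection{Previous contributions on Penrose's theorem in low regularity}
Regularization of the metric gives the theorem in class \(C^{1,1}\), by Kunzinger--Steinbauer--Vickers~\cite{KSV}, and in class \(C^1\), by Graf~\cite{Graf}. Er\"os--Minguzzi--Ohanyan--Ohta~\cite{EMOO} treat Finsler spacetimes, and note that this method tolerates branching, in contrast with the synthetic results based on optimal transport. The topological half of the theorem is due to Minguzzi~\cite[Th.~2.67]{Min} for closed cone structures and to Ling~\cite[Th.~4.9]{Ling} for continuous metrics.

For smooth metrics, Ketterer~\cite{Ket} proved the theorem by transporting measures of codimension two, and Burgos--Garc\'ia-Heveling--Graf~\cite{BGG} deduced it from McCann's formulation of the NEC~\cite{McCann}. Under \(\NC^e(N)\), the only earlier proof known to us is that of~\cite{CMM}. The survey~\cite{CMMsurvey} also states the result under null non-branching.

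\subsection{A proof by contraction}
\subsubsection*{The idea}
Transport the part of the layer \(\{0<G<\delta\}\) that lies in the past of \(\{G=\ell\}\) to this level set. Whichever plan \(\NC^e(N)\) provides, \(G\) is affine along its curves. At time \(t\) the mass therefore lies in the layer \(\{t\ell<G<t\ell+(1-t)\delta\}\), and it is irrelevant which generator it has followed. The entropy inequality bounds the volume of the new layer from below. Stacking such layers shows that the initial expansion is at least \(-(N-2)/\ell\). Future convergence says that it is at most \(\theta<0\), and so \(\ell\leq (N-2)/|\theta|\).

Contracting and stacking thin layers is how the Bishop--Gromov inequality is obtained in metric measure spaces, see Sturm~\cite{Sturm} and Ohta~\cite{Ohta}; we replace their centre by a level set. Treude--Grant~\cite{TG} used volume comparison to prove Hawking's singularity theorem in the smooth case. The combination of measurable selection and Jensen's inequality in Lemma~\ref{L:contraction} is standard, and appears in the proof of~\cite[Prop.~3.17]{CMM}. Our last step is the Taylor expansion that~\cite{CMM}, following~\cite{CM}, performs on each ray.

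\subsubsection*{The hypotheses}
The proof in~\cite{CMM} uses two properties of \(S\) which are not listed in the statement: the \(\ve\)-enlargement of \(S\) is identified with \(\{0<G<\ve\}\), and the area density of \(S\) is positive. We assume them explicitly (Definition~\ref{D:section}). They are needed by any proof: if either is omitted, the light cone of Minkowski space is a counterexample (Example~\ref{E:cone}). Remark~\ref{R:tacit} locates the two places where they enter the original argument.

\section{Basics on synthetic null hypersurfaces}

This section recalls the definitions of~\cite[Sec.~2--3]{CMM}. None of the results of that paper is used in our proofs.

A \emph{topological causal space} is a set \(X\) with the topology of a proper metric, a closed preorder \(\leq\), and an open transitive relation \(\ll\) contained in \(\leq\). The futures and pasts of a set \(A\) for \(\leq\) and for \(\ll\) are denoted by \(J^\pm(A)\) and \(I^\pm(A)\). A set is \emph{achronal} if it contains no pair \(x\ll y\). A \emph{causal curve} is a continuous order-preserving map from an interval to \((X,\leq)\).

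Let \(H\) be closed and achronal. A point \(x\in H\) is \emph{initial} if \(J^-(x)\cap H=\{x\}\), and \emph{final} if \(J^+(x)\cap H=\{x\}\). These points form sets \(\ini\) and \(\fin\), and \(H^\circ:=H\setminus(\ini\cup\fin)\). All three sets are Borel, since \(H\setminus\ini\) and \(H\setminus\fin\) are the projections of the \(\sigma\)-compact set \(\{(x,y)\in H^2\colon x\leq y,\ x\neq y\}\).

\begin{definition}[Synthetic null hypersurface]
A \emph{gauge} is a Borel function \(G\colon H^\circ\to\R\) that is continuous and strictly increasing along injective causal curves in \(H^\circ\), and bounded on \(\gamma_{(0,1)}\) whenever \(\gamma\colon[0,1]\to H\) is causal with \(\gamma_{(0,1)}\subset H^\circ\). It is \emph{proper} if preimages of compact sets are precompact.

A \emph{synthetic null hypersurface} \((H,G,\mm)\) consists of a closed achronal set, a gauge, and a non-negative Radon measure on \(H\) with \(\mm(\ini\cap\fin)=0\).
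\end{definition}

Sets such as \(\{G\geq\ell\}\) are always subsets of \(H^\circ\). A gauge is continuous and non-decreasing along every causal curve in \(H^\circ\).\footnote{Such a curve has no non-constant loop, because an arc inside the loop would be causal in both directions. Unless it is constant, it is thus a monotone reparametrization of an injective curve.}

A causal curve \(\gamma\colon[0,1]\to H\) is \emph{\(G\)-causal} if \(\gamma_{(0,1)}\subset H^\circ\) and \(G\circ\gamma\) is affine on \((0,1)\). Constant curves are also counted as \(G\)-causal, so that mass may stay at rest.

For a probability measure \(\mu\) on \(H\), let \(\Ent(\mu|\mm):=\int\rho\log\rho\,\de\mm\) if \(\mu=\rho\mm\) and \((\rho\log\rho)_+\) is integrable, and \(\Ent(\mu|\mm):=+\infty\) otherwise. Throughout, \(N>2\) and
\[
\UU_{N-1}(\mu|\mm):=\exp\Big(-\frac{\Ent(\mu|\mm)}{N-1}\Big).
\]

\begin{definition}[The \(\NC^e(N)\) condition]
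The triple \((H,G,\mm)\) satisfies \(\NC^e(N)\) if the following holds. Whenever two probability measures \(\mu_0,\mu_1\) on \(H\) have a coupling concentrated on \(\{x\leq y\}\), there is a probability measure \(\nu\) on \(G\)-causal curves whose time marginals \(\mu_t\) join \(\mu_0\) to \(\mu_1\) and satisfy
\begin{equation}\label{eq:NC}
\UU_{N-1}(\mu_t|\mm)\geq(1-t)\UU_{N-1}(\mu_0|\mm)+t\UU_{N-1}(\mu_1|\mm),\qquad t\in(0,1).
\end{equation}
\end{definition}

Applied to Dirac masses, the condition shows that any two points \(x\leq y\) of \(H\) are joined by a \(G\)-causal curve. If \(x,y\in H^\circ\), every such curve lies in \(H^\circ\), and therefore
\begin{equation}\label{eq:affine}
G(x)\leq G(y),\qquad G(\gamma_t)=(1-t)G(x)+tG(y)\quad\text{for all }t\in[0,1].
\end{equation}

We use two classical facts on Polish spaces~\cite[Th.~21.10 and Th.~18.1]{Kechris}. Analytic sets are universally measurable. An analytic subset of a product contains the graph of a universally measurable map defined on its first projection (the Jankov--von Neumann theorem). Note that \(J^\pm(A)\) is analytic if \(A\) is. Measures are identified with their completions.

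\section{Volume comparison towards a level set of the gauge}

In this section \((H,G,\mm)\) is a synthetic null hypersurface satisfying \(\NC^e(N)\). We first extract a measure contraction property from~\eqref{eq:NC}.

\begin{lemma}\label{L:contraction}
Let \(E\subset H\) be compact with \(\mm(E)>0\), and let \(F\subset H\) be analytic with \(E\subset J^-(F)\). Then there is a probability measure \(\nu\) on \(G\)-causal curves from \(E\) to \(F\) such that, for every \(t\in(0,1)\), the marginal \(\mu_t\) is absolutely continuous with respect to \(\mm\) and
\[
\mm(Z)\geq(1-t)^{N-1}\mm(E)\qquad\text{for every analytic }Z\subset H\text{ with }\mu_t(Z)=1.
\]
\end{lemma}

\begin{proof}
The Jankov--von Neumann theorem gives a measurable map \(T\colon E\to F\) with \(x\leq T(x)\). Let \(\nu\) be given by \(\NC^e(N)\) for \(\mu_0:=\mm|_E/\mm(E)\) and \(\mu_1:=T_\sharp\mu_0\). Dropping the last term of~\eqref{eq:NC}, we get
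\[
\UU_{N-1}(\mu_t|\mm)\geq(1-t)\,\mm(E)^{\frac1{N-1}}>0.
\]
In particular, \(\mu_t\) is absolutely continuous. We may assume \(\mm(Z)<\infty\). Then Jensen's inequality gives \(\Ent(\mu_t|\mm)\geq-\log\mm(Z)\), that is, \(\UU_{N-1}(\mu_t|\mm)\leq\mm(Z)^{\frac1{N-1}}\).
\end{proof}

\begin{proposition}[Volume comparison]\label{P:comparison}
Let \(\ell>0\) and let \(A\subset\{G\geq\ell\}\) be Borel. For intervals \(I\subset(0,\ell)\) set
\[
\lambda(I):=\mm\big(J^-(A)\cap\{G\in I\}\big),\qquad
\omega(I):=\int_I\Big(1-\frac s\ell\Big)^{N-2}\de s,
\]
and let \(a:=\limsup_{\delta\to0^+}\lambda((0,\delta))/\delta\in[0,\infty]\). Then
\begin{equation}\label{eq:comparison}
\lambda((r,r'))\geq a\,\omega((r,r')),\qquad\text{for all }0\leq r<r'\leq\ell.
\end{equation}
\end{proposition}

\begin{proof}
Fix \(\delta\in(0,\ell)\). For \(t\in[0,1)\), let \(I_t:=(t\ell,\,t\ell+(1-t)\delta)\).

\smallskip
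\textbf{Step 1.} Contraction of one layer. We claim that
\begin{equation}\label{eq:layer}
\lambda(I_t)\geq(1-t)^{N-1}\lambda(I_0).
\end{equation}
We may assume \(t>0\) and \(\lambda(I_0)>0\). Let \(E\subset J^-(A)\cap\{G\in I_0\}\) be compact with \(\mm(E)>0\), and let \(F:=J^-(A)\cap\{G=\ell\}\). Each point of \(E\) is joined to a point of \(A\) by a \(G\)-causal curve, which meets \(F\) by~\eqref{eq:affine}. Thus \(E\subset J^-(F)\). Again by~\eqref{eq:affine}, \emph{every} \(G\)-causal curve \(\gamma\) from \(E\) to \(F\) satisfies
\[
\gamma_t\in Z:=J^-(A)\cap\{G\in I_t\}.
\]
Lemma~\ref{L:contraction} gives \(\lambda(I_t)=\mm(Z)\geq(1-t)^{N-1}\mm(E)\). By inner regularity, the supremum over \(E\) yields~\eqref{eq:layer}.

\smallskip
\textbf{Step 2.} Stacking the layers. The interval \(I_t\) has length \((1-t)\delta\), and on it the density of \(\omega\) is at most \((1-t)^{N-2}\). Hence \(\omega(I_t)\leq(1-t)^{N-1}\delta\), and~\eqref{eq:layer} gives
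\[
\lambda(I_t)\geq\frac{\lambda((0,\delta))}{\delta}\,\omega(I_t).
\]
Choose \(t_k:=1-(1-\delta/\ell)^k\) for \(k=0,1,2,\dots\), so that \(I_{t_k}=(t_k\ell,t_{k+1}\ell)\). These intervals are disjoint, have length at most \(\delta\), and cover \((0,\ell)\) up to a countable set. Summing over those contained in \((r,r')\), we find for small \(\delta\)
\[
\lambda((r,r'))\geq\frac{\lambda((0,\delta))}{\delta}\,\omega((r+\delta,r'-\delta)).
\]
Taking the upper limit as \(\delta\to0^+\) proves~\eqref{eq:comparison}.
\end{proof}

\section{Penrose's theorem in synthetic and continuous spacetimes}

\subsection{Future converging sets}
Let \(S\subset X\) be compact. Its \emph{\(\ve\)-enlargement} \(S^+_\ve\) consists of the points \(\gamma_1\in H^\circ\), where \(\gamma\) is \(G\)-causal, \(\gamma_0\in S\), and the slope of \(G\circ\gamma\) belongs to \((0,\ve)\). This is~\cite[Def.~7.1]{CMM}, worded so that it makes sense when generators branch. For a Borel set \(A\subset H^\circ\), put
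\[
\rel(A):=\big(J^-(A)\cup J^+(A)\big)\cap H,\qquad V_A(\ve):=\mm\big(S^+_\ve\cap\rel(A)\big).
\]
The \emph{relative Minkowski content} of \(S\) is \(\mm^+_G(S;A):=\limsup_{\ve\to0^+}V_A(\ve)/\ve\).

\begin{definition}[{\cite[Def.~8.4]{CMM}}]\label{D:converging}
The set \(S\) is \emph{\((G,\mm)\)-future converging}, with constant \(\theta<0\), if for every Borel set \(A\subset H^\circ\)
\begin{equation}\label{eq:converging}
\limsup_{\ve\to0^+}\frac{V_A(\ve)-\ve\,\mm^+_G(S;A)}{\ve^2/2}\leq\theta\,\mm^+_G(S;A).
\end{equation}
\end{definition}

The definition presupposes that \(V_A(\ve)<\infty\) for small \(\ve\), since otherwise the numerator is \(\infty-\infty\). A more permissive reading is treated in Remark~\ref{R:infinite}.

\begin{definition}\label{D:section}
The set \(S\) is an \emph{initial section} of \((H,G,\mm)\) if, for every Borel set \(A\subset H^\circ\):
\begin{enumerate}
\item[(a)] \(V_A(\ve)=\mm\big(\{0<G<\ve\}\cap\rel(A)\big)\) for all small \(\ve>0\);
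\item[(b)] if \(\mm(A)>0\), then \(\mm^+_G(S;A)>0\).
\end{enumerate}
\end{definition}

Property (a) holds if the generators leave \(S\) with gauge \(0\) and do not meet \(S\) again. Property (b) asks that a family of generators of positive volume start from a positive area. It replaces the classical assumption that a trapped surface has codimension two.

\begin{remark}[Both properties are used in~\cite{CMM}]\label{R:tacit}
In the proof of~\cite[Th.~8.5]{CMM}, the measure \(\mm\) is disintegrated into densities \(h_\alpha\) on rays parametrized by \(G\), with quotient measure \(\qq\). Let \(B\) be the set of rays that meet \(A\). Both steps of that proof replace \(V_A(\ve)\) by \(\int_B\int_0^\ve h_\alpha(s)\,\de s\,\qq(\de\alpha)\), and this identity is (a). The second step bounds the length of the rays by cancelling a factor \(h_\alpha(0)\), which requires \(h_\alpha(0)>0\) for \(\qq\)-a.e.\ \(\alpha\). This implies (b), because \(\mm^+_G(S;A)\geq\int_Bh_\alpha(0)\,\qq(\de\alpha)\) by Fatou's lemma.
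\end{remark}

\begin{example}[Neither property can be omitted]\label{E:cone}
Let \(H=\{t=|x|\}\) be the future light cone in Minkowski space \(\R^{1+3}\). Take \(G=t\) and \(\mm=t^2\,\de t\,\de\sigma\), where \(\sigma\) is the area measure on the sphere of directions. This triple satisfies \(\NC^e(4)\), see~\cite[Th.~3.19]{CMM}. Its generators do not branch and start with gauge \(0\), the gauge is proper, and \(\supp\mm=H\). However, \(G\) is not essentially bounded and \(H\) is not compact. We exhibit two compact, achronal, future converging sets \(S\) with \(H=\partial I^+(S)\). Write \(\sigma_A\) for the measure of the set of directions of the points of \(A\).

First let \(S=\{0\}\). Then \(V_A(\ve)=\sigma_A\ve^3/3\), so~\eqref{eq:converging} reads \(0\leq0\). Here (a) holds and (b) fails.

Next let \(S=\{0\}\cup\bigcup_{k\geq1}(H\cap\{t=1/k\})\). Setting \(u_1:=\ve\) and \(u_k:=\min\{\ve,\frac1{k(k-1)}\}\) for \(k\geq2\), we have
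\[
V_A(\ve)=\sigma_A\sum_{k\geq1}\int_{1/k}^{1/k+u_k}t^2\,\de t
=\sigma_A\Big(\frac{\pi^2}6\,\ve-\sum_{k\geq1}\frac{\ve-u_k}{k^2}+O\big(\ve^2|\log\ve|\big)\Big).
\]
The last sum is comparable to \(\ve^{3/2}\). Thus \(\mm^+_G(S;A)=\sigma_A\pi^2/6\), and the left-hand side of~\eqref{eq:converging} is \(-\infty\) whenever \(\sigma_A>0\). Here (b) holds and (a) fails.
\end{example}

\subsection{Existence of trapped sets}
The next statement is~\cite[Th.~8.5]{CMM}, with (a) and (b) spelled out and without null non-branching. The normalization of~\cite{CMM}, namely \(\inf G=0\) on almost every generator, implies our assumption \(G\geq0\).

\begin{theorem}[Synthetic Penrose theorem]\label{T:penrose}
Let \((H,G,\mm)\) be a synthetic null hypersurface satisfying \(\NC^e(N)\), \(N>2\), with \(G\geq0\) \(\mm\)-a.e.\ on \(H^\circ\). Let \(S\) be an initial section which is \((G,\mm)\)-future converging with constant \(\theta<0\). Then
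\begin{equation}\label{eq:bound}
G\leq\frac{N-2}{|\theta|}\qquad\mm\text{-a.e.\ on }H^\circ.
\end{equation}
If moreover \(G\) is proper and \(\supp\mm=H\), then \(H\) is compact. When \(H=\partial I^+(S)\), this says that \(S\) is future trapped.
\end{theorem}

\begin{proof}
\textbf{Step 1.} The bound on the gauge. Let \(\ell>0\) be such that \(A:=\{G\geq\ell\}\) has positive measure, and let \(\lambda\) and \(a\) be as in Proposition~\ref{P:comparison}. By~\eqref{eq:affine}, \(J^+(A)\) does not meet \(\{G<\ell\}\). So (a) gives \(V_A(\ve)=\lambda((0,\ve))\) for small \(\ve\), and (b) gives \(a=\mm^+_G(S;A)>0\). By~\eqref{eq:comparison},
\[
V_A(\ve)\geq a\int_0^\ve\Big(1-\frac s\ell\Big)^{N-2}\de s
=a\Big(\ve-\frac{N-2}{\ell}\,\frac{\ve^2}2+O(\ve^3)\Big).
\]
The left-hand side is finite for small \(\ve\), so \(a<\infty\). Inserting the estimate in~\eqref{eq:converging}, we obtain \(-a(N-2)/\ell\leq\theta a\), that is, \(\ell\leq(N-2)/|\theta|\). This proves~\eqref{eq:bound}.

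\smallskip
\textbf{Step 2.} Compactness. If \(G\) is proper, the closure \(K\) of \(\{0\leq G\leq(N-2)/|\theta|\}\) is compact. By Step~1, \(\mm(H^\circ\setminus K)=0\). It suffices to show that \(\mm(H\setminus K)=0\), for then \(H=\supp\mm=K\).

Suppose not. Since \(\mm(\ini\cap\fin)=0\), there is a compact set \(E\) of positive measure, disjoint from \(K\), and contained either in \(\ini\setminus\fin\) or in \(\fin\setminus\ini\). Reversing the causal relations and the sign of \(G\) preserves \(\NC^e(N)\) and \(H^\circ\), so we may assume the first case. Each point of \(E\) precedes another point of \(H\), so Lemma~\ref{L:contraction} applies with \(F:=H\setminus\ini\). As \(E\cap F=\emptyset\), \(\nu\)-a.e.\ curve is non-constant. For \(t\in(0,1)\), the measure \(\mu_t\) is therefore concentrated on \(H^\circ\) and, being absolutely continuous, on \(K\). Hence \(\nu\)-a.e.\ \(\gamma\) satisfies \(\gamma_{1/k}\in K\) for all \(k\geq2\). By continuity \(\gamma_0\in K\), contradicting \(\gamma_0\in E\).
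\end{proof}

\begin{remark}
Without (b), Step~1 still shows that \(\mm^+_G(S;\{G\geq\ell\})=0\) for every \(\ell>(N-2)/|\theta|\). In words, the generators that are too long start from a set of zero area.
\end{remark}

\begin{remark}[Infinite Minkowski content]\label{R:infinite}
One may wish to require~\eqref{eq:converging} only when \(\mm^+_G(S;A)<\infty\). Theorem~\ref{T:penrose} then remains true if \(G\) is proper, and also under the assumptions of~\cite[Th.~8.5]{CMM}. Indeed, Step~1 works for any Borel set \(A\subset\{G\geq\ell\}\) with \(\mm(A)>0\) and \(\lambda((\ell/2,\ell))<\infty\), since~\eqref{eq:comparison} then forces \(a<\infty\). If \(G\) is proper, \(A=\{G\geq\ell\}\) qualifies.

In~\cite{CMM}, the normalization of \(G\) gives, for a.e.\ \(x\in\{G\geq\ell\}\), a point \(z\leq x\) in \(H^\circ\) with \(G(z)<\ell/2\). Moreover, by null non-branching, two injective causal curves \([0,1]\to H\) that agree at times \(1/2\) and \(1\) have nested images. Fix an injective causal curve \(\gamma\) in \(H^\circ\) with \(\gamma_0=z\) and \(\gamma_{1/2}=x\), and let \(y\neq x\) belong to
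\[
P_x:=J^-(x)\cap\{G>\ell/2\}.
\]
An injective causal curve that runs from \(y\) to \(x\) and then follows \(\gamma\) misses \(z\), because \(G(z)<G(y)\). Thus \(y\) lies on \(\gamma\), and \(P_x\) is bounded. Consequently, for a large closed ball \(D\), the measurable set
\[
\{x\colon G(x)\geq\ell,\ P_x\subset D\}=\{G\geq\ell\}\setminus J^+\big(\{G>\ell/2\}\setminus D\big)
\]
has positive measure. Any compact subset \(A\) of it with \(\mm(A)>0\) qualifies, as \(\lambda((\ell/2,\ell))\leq\mm(D\cap H)<\infty\).
\end{remark}

\subsection{Continuous spacetimes}
A \emph{continuous spacetime} \((M,g)\) is a connected smooth manifold with a time-oriented continuous Lorentzian metric. The sets \(I^\pm(A)\) are open~\cite[Cor.~2.13]{Ling}. Of a Cauchy surface we only use that it is achronal and is met by every inextendible smooth timelike curve. The passage from Theorem~\ref{T:penrose} to the singularity theorem is Penrose's topological argument, known in this regularity from~\cite{Min,Ling}; we include it for completeness. Recall that properness of the gauge is the synthetic substitute for null completeness proposed in~\cite[Sec.~8.1]{CMM}.

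\begin{corollary}[Singularity theorem for continuous metrics]\label{C:C0}
Let \((M,g)\) be a continuous spacetime and let \(S\subset M\) be non-empty, compact and achronal. Let \((H,G,\mm)\) be a synthetic null hypersurface with \(H=\partial I^+(S)=\supp\mm\) and \(G\geq0\) \(\mm\)-a.e.\ on \(H^\circ\). Assume that:
\begin{enumerate}
\item \(\NC^e(N)\) holds for some \(N>2\);
\item \(M\) has a non-compact Cauchy surface \(\Sigma\);
\item \(S\) is a \((G,\mm)\)-future converging initial section.
\end{enumerate}
Then \(G\) is not proper.
\end{corollary}

\begin{proof}
Suppose that \(G\) is proper. Then \(H\) is compact by Theorem~\ref{T:penrose}. It is non-empty, since it contains the achronal set \(S\).

Let \(\Phi\) be the flow of a smooth, complete, future-directed timelike vector field. The orbit of a point \(p\) meets \(\Sigma\) at a unique time \(\tau(p)\). The sets \(\{\tau<c\}=\Phi_c^{-1}(I^+(\Sigma))\) and \(\{\tau>c\}=\Phi_c^{-1}(I^-(\Sigma))\) are open. Hence \(\rho(p):=\Phi_{\tau(p)}(p)\) is a continuous map of \(M\) onto \(\Sigma\). In particular, \(\Sigma\) is connected and \(\rho(H)\) is compact.

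If \(p\in\overline{I^+(S)}\), then the neighborhood \(I^-(\Phi_1(p))\) of \(p\) meets \(I^+(S)\), and so \(\Phi_1(p)\in I^+(S)\). As \(H\cap I^+(S)=\emptyset\), every \(p\in H\) thus satisfies
\[
\Phi_1(p)\in I^+(S),\qquad\Phi_{-1}(p)\notin\overline{I^+(S)}.
\]
These two conditions are open in \(p\in M\), and together they force the orbit of \(p\) to cross \(H\). The union of the orbits meeting \(H\) is therefore open, and its intersection with \(\Sigma\) is \(\rho(H)\). Being non-empty, open and closed in \(\Sigma\), the compact set \(\rho(H)\) equals \(\Sigma\). This contradicts (2).
\end{proof}

\end{document}
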